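\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}

\begin{document}

\title{RADIATIVELY INDUCED LORENTZ AND CPT VIOLATION\\
IN QED AT FINITE TEMPERATURE BEYOND ONE LOOP}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the two-loop correction and the leading screening correction to the
Chern-Simons term induced in Lorentz and CPT violating QED at finite
temperature. We work in the static limit and to first order in the axial vector,
for arbitrary fermion mass, temperature and chemical potential. The two-loop
term is absent in the vacuum but is finite and nonzero in a heat bath. We
express it exactly through the equation of state of ordinary QED. It is negative
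at low temperature, positive at high temperature, and zero for massless
fermions. The same formula gives an infrared finite correction of order $\alpha$
to the chiral separation effect.
\end{abstract}

\maketitle

A constant axial vector $b_\mu$ coupled to the fermions of QED can induce the
Chern-Simons term
${\cal L}_{CS}=\frac12k_\mu\epsilon^{\mu\alpha\beta\gamma}F_{\alpha\beta}A_\gamma$,
which violates Lorentz and CPT symmetry and makes the vacuum birefringent
\cite{CFJ,CK,JK}. In the vacuum $k_\mu$ is finite but depends on the
regularization \cite{J}. Its temperature dependence was studied by Nascimento,
Ribeiro and Svaiter \cite{NRS}, who found a coefficient that decreases to zero
at infinite temperature. Cervi, Griguolo and Seminara \cite{CGS} showed that the
heat bath allows a second tensor structure. They found that in the static limit
only the spatial part of $k_\mu$ depends on the temperature, and that this
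dependence is unambiguous. Other regularizations were examined in
Refs.~\cite{EZR,MNP}, and the long wavelength limit in Ref.~\cite{AMP}.

All of these are one-loop results. At zero temperature a Coleman-Hill argument
excludes contributions from higher loops \cite{CH,BFPS}, but to our knowledge
the higher-order thermal terms have not been calculated. The closest work
concerns the chiral separation effect, the axial current carried by a magnetized
medium \cite{MZ}. Gorbar, Miransky, Shovkovy and Wang \cite{GMSW} evaluated its
correction of order $\alpha$ at zero temperature and finite density. Their
result depends on an infrared photon mass. It comes from the same diagram as
ours, and we compare the two calculations below.

Our aim is to compute the thermal Chern-Simons coefficient through relative
order $e^3$, with its full dependence on the fermion mass. We first relate the
coefficient to the thermodynamic potential in a weak magnetic field. We then
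reduce the two-loop diagram, by integration by parts in the imaginary-time
formalism, to known thermodynamic functions. The result is Eq.~(\ref{main}).

The theory is defined by
\be
{\cal L}=-\tfrac14F_{\mu\nu}F^{\mu\nu}
+\bar\psi\left[i\slashed\partial-m_0-\gamma_5\slashed b-e\slashed A\right]\psi ,
\ee
with $\hbar=c=1$, $\alpha=e^2/4\pi$, $\epsilon^{0123}=-1$ and
$\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$. The spatial part of $b^\mu$ adds
$\boldsymbol\Sigma\cdot{\bf b}$ to the Dirac Hamiltonian. We write
$m_0=m-\delta m$, where $m$ is the vacuum pole mass. Fermion loops are regulated
by Pauli-Villars fields, and the Euclidean photon propagator is
$\delta_{\mu\nu}\Delta(R)$ with $\Delta=1/R^2-1/(R^2+\Lambda^2)$. The Dirac
algebra is thus four dimensional. In this scheme $k_\mu$ vanishes in the vacuum
\cite{CK}. Any other vacuum value is restored by adding a constant multiple of
$b_\mu$ to our results.

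For static fields, and up to a total derivative,
${\cal L}_{CS}=2A_0\,{\bf k}\cdot{\bf B}-k_0\,{\bf A}\cdot{\bf B}$. A constant
${\bf A}$ parallel to a uniform ${\bf B}$ is removed by a shift of momentum in
every regulated fermion loop, so no $k_0$ is induced. A constant $A_0$ acts as a
chemical potential $\mu=-eA_0$. Let $\Omega$ be the thermodynamic potential per
unit volume in such a background, omitting the one-photon reducible graphs,
which do not belong to the effective action. Its part bilinear in ${\bf b}$ and
${\bf B}$ determines ${\bf k}$:
\be
\label{def}
\Omega\big|_{bB}=\frac{e\,{\bf b}\cdot{\bf B}}{2\pi^2}\,W(m,T,\mu),\qquad
{\bf k}=\frac{e^2}{4\pi^2}\,h\,{\bf b},\qquad
h=\frac{\partial W}{\partial\mu}\Big|_{\mu=0}.
\ee
Differentiating $\Omega$ with respect to ${\bf b}$ shows that
$e{\bf B}W/2\pi^2$ is also the axial current of the chiral separation effect. We
therefore keep $\mu$ arbitrary.

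Take ${\bf b}$ and ${\bf B}$ along the third axis and put $f=eB$. We use
Hermitian Euclidean Dirac matrices and the notation
\be
p_4=(2n+1)\pi T+i\mu,\qquad D_P=P^2+m^2,\qquad
\int_P=T\sum_n\int\frac{d^3p}{(2\pi)^3}.
\ee
The fermion propagator is $S=(m+i\slashed\Pi+bV)^{-1}$, where $\Pi$ is the
kinetic momentum, $[\Pi_1,\Pi_2]=if$, $\Sigma=-i\gamma_1\gamma_2$ and
$V=\gamma_4\Sigma$. The matrix $V$ anticommutes with $\gamma_3$ and commutes with
the other three $\gamma$ matrices. With
$\K=\slashed\Pi_\perp^2=\Pi_\perp^2-f\Sigma$, we obtain to first order in $b$
\be
\label{Sop}
S=\frac{m-i\slashed\Pi}{m^2+p_4^2+p_3^2+\K}
-bV\,\frac{m^2-p_4^2+p_3^2-\K+2(p_3\gamma_3-im)(p_4\gamma_4+\slashed\Pi_\perp)}
{(m^2+p_4^2+p_3^2+\K)^2}.
\ee
Once the Schwinger phase \cite{Sch} is factored out, operators become functions
of $P$. The product of two of them becomes
$FG+\frac{if}{2}(\partial_1F\,\partial_2G-\partial_2F\,\partial_1G)+O(f^2)$,
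with $\partial_j=\partial/\partial p_j$. Hence, up to $O(f^2)$,
\be
g(\K)\to g(p_\perp^2)-f\Sigma\,\frac{dg}{dp_\perp^2},\qquad
\slashed\Pi_\perp\,g(\K)\to\slashed p_\perp\,g(p_\perp^2).
\ee
In the second rule the spin term has canceled against the derivative term of the
product. Equation (\ref{Sop}) now gives $S(P)=S^0+S^B+S^b+S^{bB}$, where
\begin{align}
S^0&=\frac{m-i\slashed P}{D_P},\qquad
S^B=f\Sigma\,\frac{m-ip_4\gamma_4-ip_3\gamma_3}{D_P^2},\nonumber\\
S^b&=-bV\,\frac{2m^2-D_P+2p_3^2+2(p_3\gamma_3-im)(p_4\gamma_4+\slashed p_\perp)}{D_P^2},
\nonumber\\
S^{bB}&=bf\left[\frac{\gamma_4}{D_P^2}
-4\,\frac{(m^2+p_3^2)\gamma_4-p_3p_4\gamma_3-imp_4}{D_P^3}\right].
\label{props}
\end{align}

We shall need the following functions of the free gas, in which
$E=\sqrt{{\bf p}^2+m^2}$ and $\F_\pm=1/(e^{(E\mp\mu)/T}+1)$:
\be
n_0=2\int\frac{d^3p}{(2\pi)^3}(\F_+-\F_-),\qquad
\sigma=\int\frac{d^3p}{(2\pi)^3}\frac{\F_++\F_-}{2E}.
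\ee
Until Eq.~(\ref{Yfinal}) a prime denotes $\partial/\partial m^2$ at fixed $T$ and
$\mu$. The regulated one-loop sums are
\be
\label{sums}
\int_P\frac{p_4}{D_P}=-\frac i4n_0,\qquad
\int_P\frac{p_4}{D_P^2}=\frac i4n_0',\qquad
\int_P\frac{p_4}{D_P^3}=-\frac i8n_0'',
\ee
and we also have $\partial_\mu\sigma=-n_0'/2$. The one-loop potential $\Omega_1$
contains $-b\int_P\tr[VS^B]=4ibf\int_Pp_4/D_P^2$, so that
\be
\label{W1}
W_1=-2\pi^2n_0'=\int_0^\infty dp\,(\F_+-\F_-).
\ee
This is the known result of Ref.~\cite{MZ}. Its derivative $h_1$ equals
$2\pi^2F(m/2\pi T)$, where $F$ is the function found in Ref.~\cite{CGS}.

We now turn to two loops. The Schwinger phases of the two fermion lines cancel,
and with $R=P-Q$ the potential is
\be
\label{O2}
\Omega_2=-\frac{e^2}{2}\int_P\int_Q\Delta(R)\,
\tr[\gamma_\mu S(P)\gamma_\mu S(Q)]-\delta m\,\frac{\partial\Omega_1}{\partial m}.
\ee
Since $eA_\mu$ is not renormalized, no other counterterm enters at this order.
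The bilinear part of the first term is $-e^2\int_P\int_Q\Delta\,X$, with
\be
X=\tr[\gamma_\mu S^b(P)\gamma_\mu S^B(Q)]+\tr[\gamma_\mu S^{bB}(P)\gamma_\mu S^0(Q)].
\ee
We use $\gamma_\mu S^0\gamma_\mu=(4m+2i\slashed Q)/D_Q$ and
$\gamma_\mu S^B\gamma_\mu=-2if\Sigma(q_4\gamma_4+q_3\gamma_3)/D_Q^2$. Writing
$w=p_3q_4-q_3p_4$, we find
\be
\label{X}
\frac{X}{8ibf}=\frac{(2m^2-D_P)q_4+2p_3w}{D_P^2D_Q^2}+\frac{q_4}{D_P^2D_Q}
+\frac{4m^2(2p_4-q_4)-4p_3w}{D_P^3D_Q}.
\ee
Consider the terms without an explicit factor $m^2$, and exchange
$P\leftrightarrow Q$ in those that come from the first fraction. Their sum
becomes
\be
\frac{q_4-p_4}{D_P^2D_Q}-\frac{2q_3w}{D_P^2D_Q^2}-\frac{4p_3w}{D_P^3D_Q}
=\left(\frac{\partial}{\partial p_3}+\frac{\partial}{\partial q_3}\right)
\frac{w}{D_P^2D_Q}.
\ee
This is a total derivative at fixed photon momentum. The fermion loop converges
absolutely at fixed $R$, so these terms integrate to zero. With the abbreviation
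$\av{G}{jl}=\int_P\int_Q G\,\Delta(R)/(D_P^jD_Q^l)$, what remains is
$-16ie^2bfm^2Y$, where
\be
\label{Y}
Y=\av{q_4}{22}+2\av{2p_4-q_4}{31}.
\ee
When the mass is much larger than $T$ and $|\mu|$, the fermion frequency sum may
be replaced by an integral, up to exponentially small terms. Then $\mu$ can be
shifted away, and $Y$ vanishes because its integrand is odd. The Pauli-Villars
fields therefore do not contribute. For the same reason there is no two-loop
term in the vacuum, in agreement with Ref.~\cite{BFPS}.

The overall degree of divergence of $Y$ is $-1$. Its only divergent subgraph is
the $Q$ loop of the second term, whose vacuum part is
\be
\label{Cdef}
\int\frac{d^4Q}{(2\pi)^4}\frac{2(2p_4-q_4)\,\Delta(P-Q)}{D_Q}=p_4\,C(P^2).
\ee
The vacuum self-energy is
$e^2\int d^4Q\,(2\pi)^{-4}(4m+2i\slashed Q)\Delta/D_Q$. Setting
$i\slashed P=-m$ in it gives $\delta m=e^2mC$, with $C\equiv C(-m^2)$. The
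counterterm in Eq.~(\ref{O2}) is thus exactly the on-shell subtraction of this
subgraph:
\be
\label{YR}
W_2=-32\pi^2ie^2m^2\,Y_R,\qquad Y_R=Y-C\int_P\frac{p_4}{D_P^3}.
\ee
The quantity $Y_R$ is ultraviolet finite. For $T>0$ it is also infrared finite,
because $D_P$ never vanishes and $1/{\bf r}^2$ is integrable in three dimensions.

Equation (\ref{X}) can be compared with the first form of Eq.~(28) of
Ref.~\cite{GMSW}, where the same photon regulator is used. After continuation to
Minkowski space the two integrands agree except for one sign. The first of the
three terms in that equation, which comes from the Schwinger phases, enters here
with the opposite relative sign. With our sign $\delta m$ alone removes the
divergence, as gauge invariance and the finiteness of the axial current at this
order require. The calculation of Ref.~\cite{GMSW} needs in addition the wave
function counterterm, which is infrared divergent.

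A change of regulator alters the subgraph (\ref{Cdef}) by a constant times
$p_4$, which cancels in $Y_R$. We may therefore set $\Delta=1/R^2$ and continue
the scalar integrals to $d=3-2\varepsilon$ spatial dimensions. Let
$L=1/\varepsilon+\ln(\nu^2/m^2)$, where $\nu$ is the $\overline{\rm MS}$ scale.
Then $\int_R1/R^2=T^2/12$, and
\be
\label{CL}
\int_P\frac1{D_P}=-\sigma-\frac{m^2(L+1)}{16\pi^2},\qquad
C=\frac{1}{8\pi^2}\int_0^1du\,(2-u)[L-2\ln(1-u)]=\frac{3L+5}{16\pi^2}.
\ee
The symmetry $P\leftrightarrow Q$ gives $\av{p_4}{22}=\av{q_4}{22}$ and
$\partial_\mu\av{1}{11}=-4i\av{p_4}{21}$. Therefore
\be
\label{Z}
Y=-Z',\qquad Z=\av{2p_4-q_4}{21}=\frac i4\,\partial_\mu\av{1}{11}+\av{r_4}{21}.
\ee

The first term of $Z$ contains the sum-integral that appears in the QED pressure
\cite{KG}. To evaluate it, one splits each line into its vacuum part and its
on-shell thermal part. Terms with no thermal fermion do not depend on $\mu$. One
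thermal fermion alone gives $-\sigma$ times the on-shell vacuum bubble
$(L+2)/16\pi^2$. A thermal fermion together with a thermal photon leaves the
propagator $1/(2P\cdot R)$, which cancels between $R$ and $-R$. Two thermal
fermions give
\be
\label{H}
H=\sum_{s,t=\pm}\int\frac{d^3p\,d^3q}{(2\pi)^6\,4E_pE_q}\,
\frac{\F_s(E_p)\,\F_t(E_q)}{({\bf p}-{\bf q})^2-(sE_p-tE_q)^2}.
\ee
This integral converges, and after rescaling the momenta by $m$ it is seen to be
a smooth function of $m>0$ and $\mu$ at any $T>0$. We conclude that
\be
\label{sun}
\partial_\mu\av{1}{11}=\frac{L+2}{16\pi^2}\,n_0'+\partial_\mu H .
\ee

The second term of $Z$ factorizes. We show this by integration by parts
\cite{CT} in the spatial momenta, a method that also factorizes massless
two-loop sum-integrals \cite{DNS}. At fixed frequencies, let $I_{jlk}$ be the
integral of $D_P^{-j}D_Q^{-l}(R^2)^{-k}$ over ${\bf p}$ and ${\bf q}$. Let
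$t_j(P)$, $t_j(Q)$ and $t_j(R)$ be the spatial integrals of the $j$th power of a
single propagator. Apply the operators $\nabla_{\bf p}\cdot{\bf r}$ and
$\nabla_{\bf p}\cdot{\bf p}$ to the integrand of $I_{111}$. Since
$2{\bf p}\cdot{\bf r}=D_P+R^2-D_Q-2p_4r_4$, this yields
\begin{align}
(d-3)I_{111}+2p_4r_4I_{211}+2r_4^2I_{112}&=t_2(P)\,[t_1(Q)-t_1(R)],\nonumber\\
(d-3)I_{111}+2(p_4^2+m^2)I_{211}+2p_4r_4I_{112}&=t_2(R)\,[t_1(Q)-t_1(P)].
\end{align}
We multiply the second relation by $r_4$ and subtract $p_4$ times the first,
which eliminates $I_{112}$. For $r_4=0$ only the first relation is needed. In
the sum over frequencies the terms with $t_2(R)$ cancel, and we are left with
\be
\label{ibp}
2m^2\av{r_4}{21}=(d-3)\av{q_4}{11}
+\int_P\frac{p_4}{D_P^2}\left(\int_R\frac1{R^2}-\int_Q\frac1{D_Q}\right).
\ee
Only the pole of $\av{q_4}{11}$ matters here. Its vacuum part vanishes by
symmetry. Each of its three one-loop subgraphs has the pole
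$1/(16\pi^2\varepsilon)$, with the numerator replaced by $q_4$, $p_4/2$ or
$-r_4/2$ according to whether $Q$, $P$ or $R$ is the remaining line. The last of
these sums to zero. Hence
\be
\label{pole}
(d-3)\av{q_4}{11}\to-\frac{3}{16\pi^2}\int_P\frac{p_4}{D_P}=\frac{3in_0}{64\pi^2}.
\ee

Collecting Eqs.~(\ref{sums}), (\ref{CL}), (\ref{sun}), (\ref{ibp}) and
(\ref{pole}), we obtain
\be
\label{Zfinal}
Z=\frac i8\left[C\,n_0'+\frac{3n_0}{16\pi^2m^2}
+\frac1{m^2}\,\partial_\mu\!\left(2m^2H-\frac{T^2\sigma}{6}-\sigma^2\right)\right].
\ee
The combination in parentheses is familiar. The two-loop, or exchange,
contribution to the thermodynamic potential of ordinary QED, with $b=B=0$, and
the corresponding correction to the number density are \cite{KG}
\be
\label{Ox}
\Omega_x=2e^2\left(\frac{T^2\sigma}{6}+\sigma^2-2m^2H\right),\qquad
n_x=-\frac{\partial\Omega_x}{\partial\mu}.
\ee
Now $Y_R=-Z'+iCn_0''/8$, so the terms $Cn_0''$ cancel, and with them the pole.
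The terms in $n_0'$ cancel as well, because $C'=-3/(16\pi^2m^2)$. The result is
\be
\label{Yfinal}
Y_R=\frac i8\left[\frac{3n_0}{16\pi^2m^4}-\frac1{2e^2}\left(\frac{n_x}{m^2}\right)'\right].
\ee

The next correction is of order $e^3$ and comes from the screening of the static
mode of the electric potential. In the presence of ${\bf b}$ and ${\bf B}$, the
self-energy of this mode at zero momentum is $-e^2\partial_\mu^2\Omega_1$. The
other components of the static self-energy vanish at zero momentum by gauge
invariance, and the momentum dependence first affects the ring diagrams at order
$e^4$. The usual sum of rings \cite{KG} therefore gives
$\Omega_3=-(T/12\pi)(-e^2\partial_\mu^2\Omega_1)^{3/2}$. We expand this to first
order in $bB$ and combine it with Eqs.~(\ref{W1}), (\ref{YR}) and
(\ref{Yfinal}). In this way we arrive at our main result,
$W=W_1+W_2+W_3+O(\alpha^2)$, with
\be
\label{main}
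\boxed{\;
W_1=-2\pi^2\frac{\partial n_0}{\partial m^2},\qquad
W_2=\frac{3\pi\alpha\,n_0}{m^2}
-2\pi^2m^2\frac{\partial}{\partial m^2}\!\left(\frac{n_x}{m^2}\right),\qquad
W_3=\frac{\alpha Tm_D}{2}\,\frac{\partial^2W_1}{\partial\mu^2}\;}
\ee
where $m_D^2=e^2\partial_\mu n_0$. By Eq.~(\ref{def}), the Chern-Simons
coefficient is $h=h_1+h_2+h_3+O(\alpha^2)$, with $h_j=\partial_\mu W_j$ at
$\mu=0$. For massless fermions $n_x=-3\alpha n_0/2\pi$ at all $T$ and $\mu$
\cite{KG}, so the two terms of $W_2$ that grow as $1/m^2$ cancel.

Let us examine the limits of this result, beginning with low temperature. For
$z=m/T\gg1$ and $\mu=0$ we have $h_1\simeq2zK_1(z)$ and
$\partial_\mu n_0\simeq2m^2K_2(z)/\pi^2$. Only the first term of $\Omega_x$ is
linear in the Boltzmann factor, and it gives $n_x\simeq-\alpha T^2W_1/3\pi$.
Using $d(K_1/z)/dz=-K_2/z$, we find
\be
\label{low}
h_2=-\frac{2\alpha}{3\pi}\,(\pi^2-9)\,K_2(z)+O(\alpha z\,e^{-2z}).
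\ee
This is nonzero, so the non-renormalization theorem of the vacuum does not
extend to a heat bath. The screening term is suppressed further by the small
Debye mass, $h_3/h_1\simeq\alpha m_D/2T$.

At $T=0$ and $\mu>m$, put $p_F=\sqrt{\mu^2-m^2}$ and
$\theta=\ln[(\mu+p_F)/m]$. Then $n_0=p_F^3/3\pi^2$, and the exchange potential
is known in closed form \cite{FM,KG}:
\be
\Omega_x=\frac{\alpha}{8\pi^3}\left[3(\mu p_F-m^2\theta)^2-2p_F^4\right],\qquad
n_x=-\frac{\alpha}{2\pi^3}\left(\mu p_F^2-3m^2p_F\theta\right).
\ee
Equation (\ref{main}) gives $W_1=p_F$ and
\be
\label{cold}
W_2=\frac{\alpha}{\pi}\left[\frac{p_F^3-\mu^3}{m^2}+\frac{3\mu}{2}
+\frac{3m^2\theta}{2p_F}\right].
\ee
This is the correction of order $\alpha$ to the chiral separation effect in cold
matter. For $p_F\ll m$ it tends to $2\alpha m/\pi$, a value that can be checked
without any of the preceding algebra. In a nonrelativistic electron gas the two
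spin states have Fermi momenta $p_\pm^2=p_F^2\mp2m(b-f/2m)$. The bilinear part
of the exchange energy $-\alpha(p_+^4+p_-^4)/8\pi^3$ is $\alpha mbf/\pi^3$,
which is indeed $W_2=2\alpha m/\pi$.

For high temperature it is simplest to return to Eq.~(\ref{YR}) and to integrate
over the spatial momenta first. Let $M_p=\sqrt{p_4^2+m^2}$,
$M_q=\sqrt{q_4^2+m^2}$ and $s=M_p+M_q+|r_4|$. In three dimensions
$I_{211}=1/(32\pi^2M_ps)$ \cite{Raj}. Differentiating with respect to $M_p^2$
and $M_q^2$ gives
\be
\label{dsum}
Y=\frac{T^2}{64\pi^2}\sum_{p_4,q_4}y,\qquad
y=\frac{q_4}{M_pM_qs^2}+\frac{(2p_4-q_4)(s+M_p)}{M_p^3s^2}.
\ee
We now regulate by $|r_4|\le\kappa=2\pi TN$. To find the corresponding value of
$C$, we evaluate the subgraph (\ref{Cdef}) at $m=0$ and ${\bf p}=0$:
\be
\frac1{4\pi^2}\int_{-\kappa}^{\kappa}dr_4\,\frac{p_4+r_4}{|r_4|+|p_4-r_4|}
\to\frac{p_4}{16\pi^2}\left[3\ln\frac{4\kappa^2}{p_4^2}+4\right].
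\ee
In $d$ dimensions the bracket is $3/\varepsilon+3\ln(\nu^2/p_4^2)+6$. Comparison
with Eq.~(\ref{CL}) gives $C=3[\ln(4\kappa^2/m^2)+1]/16\pi^2$.

To leading order in $m/T$ we may set $m=0$ in $y$. We measure frequencies in
units of $2\pi T$ and write the positive ones as $p_4=j+x$, with $j\ge0$ and
$x=\frac12+i\mu/2\pi T$. Then $s$ equals $2q_4$, $2p_4$ and $2r_4$ in the three
ranges
\be
y=\begin{cases}
\dfrac{3}{4p_4q_4^2}+\dfrac{3}{4p_4^2q_4}-\dfrac1{2p_4^3}, & r_4<0,\\[2.5ex]
\dfrac{4p_4+3r_4}{4p_4^4}, & 0\le r_4\le j,\\[2.5ex]
\dfrac1{2p_4^3}+\dfrac{3}{4p_4^2r_4}, & r_4>j .
\end{cases}
\ee
With $\Psi$ the digamma function, the sum over $r_4$ for large $N$ is
\be
\frac{3}{4p_4^2}\left[2\ln N-\Psi(j+1)-\Psi(p_4+1)\right]
+\frac{3\zeta(2,p_4+1)}{4p_4}+\frac{j+2}{2p_4^3}+\frac{3j(j+1)}{8p_4^4}.
\ee
The region $j\gtrsim N$ contributes nothing as $N\to\infty$. To sum over $j$ we
need two identities for the Hurwitz zeta function,
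\be
\sum_{j\ge0}\frac{\Psi(j+1)}{(j+x)^2}
=\sum_{j\ge0}\left[\frac{\Psi(j+x+1)}{(j+x)^2}-\frac{\zeta(2,j+x+1)}{j+x}\right]
=\Psi(x)\zeta(2,x)+\zeta(3,x).
\ee
The first sum is the partial fraction expansion of the right-hand side. The
second follows by inserting $\Psi(j+x+1)=\Psi(x)+\sum_{l\le j}(l+x)^{-1}$, after
which the two nested sums cancel. Negative frequencies give the same expression
with $x\to1-x$ and the opposite sign. At $m=0$ we have
$\int_Pp_4/D_P^3=[\zeta(2,x)-\zeta(2,1-x)]/(128\pi^3T)$, so the subtraction in
Eq.~(\ref{YR}) replaces $\ln N$ by $\ln(m/4\pi T)-\frac12$. Therefore, to
leading order in $m^2$,
\begin{align}
\label{Phi}
W_2&=-\frac{i\alpha m^2}{4\pi^2T}\left[\Phi(x)-\Phi(1-x)\right],\\
\Phi(x)&=\left[\frac32\ln\frac{m}{4\pi T}-\frac32\Psi(x)+\frac18\right]\zeta(2,x)
-\frac{1+10x}{8}\,\zeta(3,x)-\frac38\,x(1-x)\,\zeta(4,x).\nonumber
\end{align}
For $\mu\gg T$ the asymptotic series of $\Psi$ and $\zeta$ reduce this to
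$W_2=(3\alpha m^2/2\pi\mu)[\ln(2\mu/m)+\frac14]$. The same expression follows
from Eq.~(\ref{cold}) for $m\ll\mu$. Since Eq.~(\ref{Phi}) was obtained without
using Eq.~(\ref{ibp}) or $\Omega_x$, the agreement is an independent check of
the reduction that led to Eq.~(\ref{main}).

It remains to expand around $\mu=0$. The one-loop term is
$W_1=\mu-im^2[\zeta(2,x)-\zeta(2,1-x)]/(8\pi T)+O(m^4)$, and
$m_D\simeq eT/\sqrt3$. With $\Psi(\frac12)=-\gamma_E-2\ln2$ and
$\zeta(l,\frac12)=(2^l-1)\zeta(l)$, the terms in $\pi^4$ cancel from $d\Phi/dx$,
and we obtain
\be
\label{high}
h=1-\frac{m^2}{4\pi^2T^2}\left\{7\zeta(3)
-\frac{\alpha}{\pi}\left[21\zeta(3)\left(\ln\frac{\pi T}{m}-\gamma_E-\frac12\right)
+\frac{93}{8}\zeta(5)\right]
-\frac{31\sqrt3\,\zeta(5)}{2\pi^2}\,\alpha|e|\right\},
\ee
up to terms of order $m^4/T^4$ and $\alpha^2$, with possible logarithms. The
logarithm is the one required by the renormalization group, since it replaces
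$m^2$ by the running mass $m^2[1-(3\alpha/\pi)\ln(T/m)]$. The two-loop term is
positive here, whereas it is negative in Eq.~(\ref{low}), so it changes sign at
an intermediate temperature. Both $W_2$ and $W_3$ vanish as $m\to0$, as expected
from the anomaly argument of Ref.~\cite{MZ}.

In summary, the static Chern-Simons term receives corrections beyond one loop at
finite temperature, although it receives none in the vacuum. Through relative
order $e^3$ they are given by Eq.~(\ref{main}) for any mass, temperature and
chemical potential, in terms of the number density of ordinary QED. The time
component $k_0$ keeps its vacuum value. The spatial part changes by
$e^2{\bf b}/4\pi^2$ between zero and infinite temperature, with no correction to
this order, so heating does not restore Lorentz and CPT symmetry for a generic
$b_\mu$. The same formula gives an infrared finite correction to the chiral
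separation effect, which at zero temperature takes the elementary form
(\ref{cold}). We have not treated the long wavelength limit or higher powers of
$b_\mu$. Nor do we claim that the high temperature value is exact to all orders,
since at order $\alpha^2$ the anomaly renormalizes the axial current
logarithmically \cite{Adler}.

\end{document}
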